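\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\rE}{\mathrm{E}}

\title{A Short Proof of the Near-Critical Limit Theorems for the Solvable Homopolymer Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit theorems of Cranston, Koralov,
Molchanov and Vainberg for a homopolymer in $\R^3$ with a zero-range
potential. These theorems describe the polymer as its length $T$ grows,
while the coupling parameter $\gamma$ is allowed to approach its critical
value. All the regimes are covered, and in the globular regime weak
convergence is improved to convergence in total variation.

The proof rests on one observation: each finite-dimensional distribution
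of the polymer is a mixture of those of Brownian motion conditioned to
vanish at finitely many times. This gives a moment bound that both
constructs the polymer measures and proves their tightness. No
approximation by short-range potentials is needed.
\end{abstract}

\section{Introduction}

A long chain attracted by a fixed center is one of the basic models in
the statistical mechanics of polymers; see \cite{LGK} for the physical
background and \cite{G} for the mathematical theory. In the continuous
version, the chain is a path $\omega\in C([0,T],\R^3)$, distributed
according to the Wiener measure with the weight
$\exp(\beta\int_0^T v(\omega(t))dt)$, where $v\geq0$ has compact support.
As shown in \cite{CKMV09}, the polymer stays near the center when $\beta$
exceeds a critical value, and is diffusive when $\beta$ is below it.

In \cite{CKMV}, Cranston, Koralov, Molchanov and Vainberg replaced the
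operator $\Delta/2+\beta v$ by an operator $\mathcal L_\gamma$,
$\gamma\in\R$, with a zero-range potential at the origin. This leads to
measures $\rP^x_{\gamma,T}$ on paths starting at $x$, with a transition at
$\gamma=0$. Their main result describes these measures when
$\gamma=\gamma(T)$ and $T\to+\infty$. There are two cases.

(a) If $\gamma$ is bounded and $\gamma\sqrt T\to+\infty$, the polymer is
globular. After space is multiplied by $\gamma$ and time by $\gamma^2$,
its endpoint has an explicit limiting density, and a piece far from both
ends converges to a stationary Markov process.

(b) If $\gamma\sqrt T\to\varkappa\in[-\infty,+\infty)$, the process
$\omega(tT)/\sqrt T$ converges in distribution. For finite $\varkappa$ the
limit is $\rP^0_{\varkappa,1}$, whose endpoint is compound Gaussian. For
$\varkappa=-\infty$ it is the Wiener measure.

The precise statements are Theorems \ref{end}, \ref{bulk}, \ref{near} and
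\ref{compound} below, numbered as in the arXiv version of \cite{CKMV}.
Most of the work in the original proof goes into the existence of the
measures on continuous paths and their tightness. Both are obtained by
approximating $\mathcal L_\gamma$ by operators with short-range
potentials. This requires resolvent convergence, elliptic estimates, and
a separate stopping time argument for each of the two cases.

We replace that entire part by the inequality
\begin{equation}\label{moment}
\rE^x_{\gamma,T}|\omega(t)-\omega(s)|^4\leq
360\,e^{\gamma_+|x|/2}(t-s)^2,\qquad \gamma_+=\max(\gamma,0).
\end{equation}
To prove it, we write the finite-dimensional distributions as mixtures of
those of pinned Brownian motions, and use the fact that Gaussian
conditioning does not increase variances. With (\ref{moment}) in hand,
each limit theorem comes down to pointwise convergence of explicit
densities. In case (a) no tightness argument is needed at all. The
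approximation theorem \cite[Theorem 2.3]{CKMV}, which is of independent
interest, is neither used nor reproved here.

Let us indicate what comes from earlier work. The statements and the use
of self-similarity are due to \cite{CKMV}. The heat kernel of
$\mathcal L_\gamma$ was written as a real integral in \cite{ABD}.
Expanding over a set of pinned points and comparing Gaussian variances is
a standard method for interface models (see \cite{V}), and tightness of
discrete polymers is proved in \cite{CGZ} by conditioning on the zero set.
Closest to our argument is the paper of Nakashima \cite{N}. There the
polymer with a specially chosen smooth potential is assembled from
Brownian bridges between renewal points, and the zero-range path is
obtained through a limit of random closed sets. The picture of a polymer
made of bridges is thus not new. Our point is that for a fixed finite set
of times it follows from just multiplying out the kernels, and that this
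already suffices. Other constructions and path properties are given in
\cite{FL}, which treats the limiting process of case (a) by Dirichlet
forms, and in \cite{M1}, \cite{M2}. The measures $\rP^0_{\varkappa,1}$
also arise as near-critical limits for smooth potentials \cite{KP}.

In Section~\ref{measures} we define the measures and list their basic
properties. Cases (a) and (b) are treated in Sections~\ref{above}
and~\ref{below}. Section~\ref{pinned}, which does not depend on these two
sections, contains the proof of (\ref{moment}).

\section{Polymer Measures with a Zero-Range Potential}\label{measures}

The model is defined through the following classical result
(\cite[Chapter I.1]{A}, \cite{ABD}). It is the only fact about point
interactions that we use.

\begin{theorem}\label{ext}
For each $\gamma\in\R$, the operator $\Delta/2$ on
$C_0^\infty(\R^3\setminus\{0\})$ has a self-adjoint extension
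$\mathcal L_\gamma$ in $L^2(\R^3)$, bounded from above, such that
$\exp(t\mathcal L_\gamma)$ has a kernel $p_\gamma(t,x,y)$, continuous for
$t>0$ and $x,y\neq0$, with
\[
\int_0^\infty e^{-\lambda t}p_\gamma(t,x,y)dt=
\frac{e^{-\sqrt{2\lambda}|x-y|}}{2\pi|x-y|}+
\frac{e^{-\sqrt{2\lambda}(|x|+|y|)}}{2\pi(\sqrt{2\lambda}-\gamma)|x||y|},
\qquad \lambda>\gamma^2/2 .
\]
The function $\psi(y)=e^{-|y|}/(\sqrt{2\pi}|y|)$ has unit norm in
$L^2(\R^3)$ and satisfies $\mathcal L_1\psi=\psi/2$.
\end{theorem}

Let $N$ denote a standard normal random variable, and put
\[
g_t(x)=\frac{e^{-|x|^2/2t}}{(2\pi t)^{3/2}},\qquad
h_\rho(t)=\frac{\rho\, e^{-\rho^2/2t}}{\sqrt{2\pi t^3}},\qquad
k_\gamma(t,\rho)=\int_0^\infty e^{\gamma\ell}h_{\rho+\ell}(t)d\ell .
\]
We write $u_\gamma(t)=k_\gamma(t,0)>0$. For $\rho>0$, the function
$h_\rho$ is the density of the time at which a one-dimensional Brownian
motion first reaches $\rho$. Its Laplace transform is
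$e^{-\rho\sqrt{2\lambda}}$, and
$\int_0^t h_\rho(b)db=\rP(\sqrt t|N|>\rho)$. Hence
$k_\gamma(\cdot,\rho)$ has the Laplace transform
$e^{-\rho\sqrt{2\lambda}}/(\sqrt{2\lambda}-\gamma)$, and equals the
convolution $h_\rho*u_\gamma$. Since $h_{|x|}(t)=2\pi|x|g_t(x)$,
Theorem~\ref{ext} gives
\begin{align}
p_\gamma(t,x,y)&=g_t(x-y)+\frac{k_\gamma(t,|x|+|y|)}{2\pi|x||y|}
\label{p1}\\
&=g_t(x-y)+2\pi\iint_{0<a<b<t}g_a(x)\,u_\gamma(b-a)\,g_{t-b}(y)\,da\,db .
\label{p2}
\end{align}
The partition function is $Z_\gamma(t,x)=\int p_\gamma(t,x,y)dy$. To
include the starting point $x=0$, we work with $q_\gamma=|x|p_\gamma$ and
$z_\gamma=|x|Z_\gamma$. By (\ref{p1}) and (\ref{p2}),
\begin{align}
q_\gamma(t,x,y)&=|x|g_t(x-y)+\frac{k_\gamma(t,|x|+|y|)}{2\pi|y|},
\label{q}\\
z_\gamma(t,x)&=|x|+\int_0^t k_\gamma(b,|x|)db
=|x|+\int_0^\infty e^{\gamma\ell}\,\rP(\sqrt t|N|>|x|+\ell)d\ell .
\label{z}
\end{align}
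For $t>0$ and $y\neq0$, these formulas define positive continuous
functions of $(\gamma,x)\in\R\times\R^3$.

For $0<t_1<\dots<t_n=T$, the density of $(\omega(t_1),\dots,\omega(t_n))$
is defined to be
\begin{equation}\label{fdd}
\frac{q_\gamma(t_1,x,y_1)}{z_\gamma(T,x)}
\prod_{i=2}^n p_\gamma(t_i-t_{i-1},y_{i-1},y_i),
\end{equation}
and $\omega(0)=x$. This agrees with the definition in \cite{CKMV},
including the case $x=0$.

The functions (\ref{fdd}) form a consistent family of probability
densities. Indeed, for fixed $\gamma$, $t$ and bounded $x$ we have
$q_\gamma(t,x,y)\leq Ce^{-|y|}/|y|$, so $x\mapsto q_\gamma(t,x,\cdot)$ is
continuous in $L^1$ and in $L^2$. Therefore the identities
$\exp(s\mathcal L_\gamma)q_\gamma(t,x,\cdot)=q_\gamma(t+s,x,\cdot)$ and
$\int q_\gamma(t,x,y)dy=z_\gamma(t,x)$ extend from almost all $x$ to all
$x$.

The next theorem is the main step. Its proof is given in
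Section~\ref{pinned}.

\begin{theorem}\label{exist}
For all $\gamma\in\R$, $T>0$ and $x\in\R^3$, there is a unique probability
measure $\rP^x_{\gamma,T}$ on $C([0,T],\R^3)$ with $\omega(0)=x$ and the
finite-dimensional densities (\ref{fdd}). It satisfies (\ref{moment}) for
all $s,t\in[0,T]$.
\end{theorem}

We shall also need the self-similarity of these measures.

\begin{lemma}\label{scale}
If $\omega$ has the distribution $\rP^x_{\gamma,T}$ and $\theta>0$, then
$t\mapsto\theta\omega(t/\theta^2)$ has the distribution
$\rP^{\theta x}_{\gamma/\theta,\theta^2T}$.
\end{lemma}

\begin{proof}
Since $h_{\theta\rho}(\theta^2t)=\theta^{-2}h_\rho(t)$, we have
$k_{\gamma/\theta}(\theta^2t,\theta\rho)=\theta^{-1}k_\gamma(t,\rho)$.
Thus this change of variables multiplies $p$, $q$ and $z$ by
$\theta^{-3}$, $\theta^{-2}$ and $\theta$, respectively. The claim follows
from (\ref{fdd}).
\end{proof}

Two standard tools will be used below. By Scheff\'e's lemma, probability
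densities that converge almost everywhere to a probability density
converge in $L^1$. By Kolmogorov's criterion \cite[Chapters I and
XIII]{RY}, a process with $\rE|X(t)-X(s)|^4\leq C(t-s)^2$ has a continuous
version, and a family of such processes with a common $C$ and bounded
starting points is tight.

\section{The Polymer Above the Critical Point}\label{above}

Throughout this section $x\in\R^3$ is fixed, $\gamma=\gamma(T)$ is
bounded, and $\gamma\sqrt T\to+\infty$ as $T\to+\infty$. By
Lemma~\ref{scale}, for large $T$ the process $\gamma\omega(t/\gamma^2)$
has the distribution $\rP^{x'}_{1,T'}$, where $x'=\gamma x$ is bounded and
$T'=\gamma^2T\to+\infty$. So we only need the large time behavior of the
kernel with $\gamma=1$.

\begin{lemma}\label{asym}
For each $y\neq0$, uniformly for $w$ in bounded subsets of $\R^3$,
\[
q_1(t,w,y)\sim e^{t/2-|w|}\frac{\psi(y)}{\sqrt{2\pi}},\qquad
z_1(t,w)\sim 2e^{t/2-|w|}\qquad\text{as } t\to+\infty .
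\]
\end{lemma}

\begin{proof}
Completing the square in the definition of $k_1$, we get
\[
k_1(t,\rho)=e^{t/2-\rho}\,
\rE\big[\,1+N/\sqrt t\,;\ t+\sqrt t N>\rho\,\big].
\]
The expectation is at most $1+t^{-1/2}$, and tends to one uniformly for
bounded $\rho\geq0$. Substitute this in (\ref{q}) and in the first
expression in (\ref{z}).
\end{proof}

\begin{theorem}\label{end}
The distribution of $\gamma\omega(T)$ under $\rP^x_{\gamma,T}$ converges
in total variation, as $T\to+\infty$, to the distribution with the density
$\psi(y)/\|\psi\|_{L^1}=e^{-|y|}/(4\pi|y|)$.
\end{theorem}

\begin{proof}
The density of $\gamma\omega(T)$ is $q_1(T',x',y)/z_1(T',x')$. By
Lemma~\ref{asym}, it tends to $e^{-|y|}/(4\pi|y|)$ for $y\neq0$, and
Scheff\'e's lemma applies.
\end{proof}

We turn to a piece of the polymer far from both ends. Let
\[
r(t,y,y')=e^{-t/2}p_1(t,y,y')\psi(y')/\psi(y),\qquad y,y'\neq0 .
\]
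This is a Markov transition density, because
$\exp(t\mathcal L_1)\psi=e^{t/2}\psi$. The probability density $\psi^2$ is
invariant for it, because $\psi^2(y)r(t,y,y')$ is symmetric in $y,y'$.

\begin{theorem}\label{bulk}
Let $s>0$, and let $S=S(T)$ satisfy $\gamma\sqrt S\to+\infty$ and
$\gamma\sqrt{T-S}\to+\infty$. The distribution $\mu_T$ of the process
$\gamma\omega(S+t/\gamma^2)$, $0\leq t\leq s$, under $\rP^x_{\gamma,T}$
converges in total variation on $C([0,s],\R^3)$ to the distribution of the
stationary Markov process with the transition density $r$ and the
invariant density $\psi^2$.
\end{theorem}

\begin{proof}
Both $S'=\gamma^2S$ and $U'=T'-S'-s$ tend to $+\infty$. Take $T$ so large
that they are positive, and let $0=t_0<\dots<t_n=s$. By (\ref{fdd}), the
density of the process at these times is
\begin{align*}
&\frac{q_1(S',x',y_0)Z_1(U',y_n)}{z_1(T',x')}
\prod_{i=1}^n p_1(t_i-t_{i-1},y_{i-1},y_i)\\
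&\qquad\qquad=F_T(y_0,y_n)\,\psi^2(y_0)
\prod_{i=1}^n r(t_i-t_{i-1},y_{i-1},y_i),
\end{align*}
where
\[
F_T(y,y')=\frac{e^{s/2}q_1(S',x',y)Z_1(U',y')}
{z_1(T',x')\psi(y)\psi(y')}>0 .
\]
The function $F_T$ does not depend on the intermediate times. Hence the
measure
\[
\mu(d\omega)=F_T(\omega(0),\omega(s))^{-1}\mu_T(d\omega)
\]
on $C([0,s],\R^3)$ has the finite-dimensional distributions of the
stationary process. In particular, this process has a continuous version,
and $\mu$ does not depend on $T$.

By Lemma~\ref{asym}, $Z_1(U',y')\sim2\sqrt{2\pi}\,e^{U'/2}\psi(y')$. Using
the lemma for $q_1$ and $z_1$ as well, together with $s+S'+U'=T'$, we see
that $F_T(y,y')\to1$ for all $y,y'\neq0$. Thus $d\mu_T/d\mu\to1$ almost
surely with respect to $\mu$, and Scheff\'e's lemma completes the proof.
\end{proof}

\section{The Polymer Near and Below the Critical Point}\label{below}

Now let $x\in\R^3$ be fixed, and let $\gamma=\gamma(T)$ satisfy
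$\gamma\sqrt T\to\varkappa\in[-\infty,+\infty)$.

\begin{theorem}\label{near}
The distribution of the process $\omega(tT)/\sqrt T$, $0\leq t\leq1$,
under $\rP^x_{\gamma,T}$ converges weakly on $C([0,1],\R^3)$ as
$T\to+\infty$. The limit is $\rP^0_{\varkappa,1}$ if $\varkappa$ is
finite, and the Wiener measure if $\varkappa=-\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{scale}, the distribution in question is
$\rP^{x'}_{\gamma',1}$, where now $x'=x/\sqrt T\to0$ and
$\gamma'=\gamma\sqrt T\to\varkappa$. Since $\gamma'_+|x'|\to0$, tightness
follows from (\ref{moment}). By Scheff\'e's lemma, it remains to show that
the densities (\ref{fdd}) converge to those of the claimed limit when all
$y_i\neq0$. For finite $\varkappa$ this is their continuity in
$(\gamma,x)$.

Let $\varkappa=-\infty$. The probability measures
$|\gamma'|e^{\gamma'\ell}d\ell$ on $[0,\infty)$ converge to the unit mass
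at zero. Therefore, for $y\neq0$,
\[
|\gamma'|\,k_{\gamma'}(t,|x'|+|y|)\to h_{|y|}(t)=2\pi|y|g_t(y),\qquad
|\gamma'|\,(z_{\gamma'}(1,x')-|x'|)\to1 .
\]
In view of (\ref{q}), this gives
\[
q_{\gamma'}(t,x',y)\sim(|x'|+|\gamma'|^{-1})g_t(y),\qquad
z_{\gamma'}(1,x')\sim|x'|+|\gamma'|^{-1}.
\]
So the first factor in (\ref{fdd}) tends to $g_{t_1}(y_1)$. Since
$k_{\gamma'}(t,\rho)\to0$, formula (\ref{p1}) shows that the other factors
tend to $g_{t_i-t_{i-1}}(y_i-y_{i-1})$. The product is the Brownian
density.
\end{proof}

The endpoint of the limiting polymer can be read off from the same
formulas.

\begin{theorem}\label{compound}
For $\varkappa\in\R$, the distribution of $\omega(1)$ under
$\rP^0_{\varkappa,1}$ is compound Gaussian. Its density is
\[
\int_0^1 g_\tau(y)v_\varkappa(\tau)d\tau,\qquad\text{where}\quad
v_\varkappa(\tau)=\frac{u_\varkappa(1-\tau)}{\int_0^1u_\varkappa(b)db}>0,
\quad 0\leq\tau<1 .
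\]
\end{theorem}

\begin{proof}
The density is $q_\varkappa(1,0,y)/z_\varkappa(1,0)$. By (\ref{q}), the
numerator equals
\[
\frac{(h_{|y|}*u_\varkappa)(1)}{2\pi|y|}
=\int_0^1g_\tau(y)u_\varkappa(1-\tau)d\tau .
\]
By (\ref{z}), the denominator equals $\int_0^1u_\varkappa(b)db$.
\end{proof}

At the remaining point $\tau=1$ the weight $v_\varkappa$ tends to
$+\infty$, since $u_\varkappa(t)\sim(2\pi t)^{-1/2}$ as $t\downarrow0$.

\section{Proof of Theorem~\ref{exist}. Pinned Brownian Motions}
\label{pinned}

Let $W$ be a Brownian motion in $\R^3$ starting at $x\neq0$. For a finite
set $A=\{a_1<\dots<a_m\}\subset(0,T)$, let $W^A$ be the Gaussian process
obtained by conditioning $W$ to vanish on $A$. Put $\sigma=\sigma(A)=a_1$,
and let
\begin{equation}\label{c}
c_A(x)=g_{\sigma}(x)\prod_{j=2}^m g_{a_j-a_{j-1}}(0)
\end{equation}
be the density of $(W(a_1),\dots,W(a_m))$ at zero. For the empty set,
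$W^A=W$, $\sigma=\infty$ and $c_A=1$.

\begin{lemma}\label{gauss}
For every $A$ and $0\leq s<t\leq T$,
\[
\rE|W^A(t)-W^A(s)|^4\leq8\,(15+|x|^4/\sigma^2)(t-s)^2 .
\]
\end{lemma}

\begin{proof}
The three coordinates of the increment are independent and Gaussian. Their
variances are at most $t-s$, since conditioning a Gaussian vector does not
increase variances. So the centered increment has fourth moment at most
$15(t-s)^2$. The mean of $W^A(t)$ is $x(1-t/\sigma)_+$, and its increment
has length at most
\[
|x|\min\big(1,(t-s)/\sigma\big)\leq|x|\sqrt{(t-s)/\sigma}.
\]
The two bounds are combined by $|\xi+\eta|^4\leq8(|\xi|^4+|\eta|^4)$.
\end{proof}

\begin{lemma}\label{mix}
Let $x\neq0$ and $0=t_0<t_1<\dots<t_n=T$. There is a probability
distribution on finite sets $A\subset(0,T)$ such that (\ref{fdd}) is the
corresponding mixture of the densities of $(W^A(t_1),\dots,W^A(t_n))$.
Under this distribution,
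\begin{equation}\label{expmom}
\rE\exp\Big(\frac{3|x|^2}{8\sigma}\Big)
=\frac{Z_\gamma(T,x/2)}{Z_\gamma(T,x)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu_i$ be the measure on subsets of $(t_{i-1},t_i)$ that gives unit
mass to the empty set and the mass
\[
\frac{2\pi u_\gamma(b-a)}{g_{b-a}(0)}\,da\,db
\]
to the pair $\{a<b\}$. Put $y_0=x$. Formula (\ref{p2}) says that
$p_\gamma(t_i-t_{i-1},y_{i-1},y_i)$ is the integral, with respect to
$\nu_i$, of the function equal to
\[
g_{t_i-t_{i-1}}(y_{i-1}-y_i)\quad\text{at }\emptyset,\qquad
g_{a-t_{i-1}}(y_{i-1})\,g_{b-a}(0)\,g_{t_i-b}(y_i)\quad\text{at }\{a,b\}.
\]
Choose one such set for each $i$, and let $A$ be their union. The product
of the $n$ functions is the joint density of $W$ at the times
$t_1,\dots,t_n$ and the times in $A$, evaluated at $y_1,\dots,y_n$ and at
zero, respectively. It is therefore equal to $c_A(x)f^x_A(y_1,\dots,y_n)$,
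where $f^x_A$ is the density of $(W^A(t_1),\dots,W^A(t_n))$. Writing $\nu$
for the image of $\nu_1\times\dots\times\nu_n$ under the union, we obtain
\begin{equation}\label{expand}
\prod_{i=1}^n p_\gamma(t_i-t_{i-1},y_{i-1},y_i)
=\int f^x_A(y_1,\dots,y_n)\,c_A(x)\,\nu(dA).
\end{equation}
Integration over $y_1,\dots,y_n$ gives
\begin{equation}\label{mass}
Z_\gamma(T,x)=\int c_A(x)\,\nu(dA).
\end{equation}
Since (\ref{fdd}) is the left side of (\ref{expand}) divided by
$Z_\gamma(T,x)$, the required distribution is
$c_A(x)\nu(dA)/Z_\gamma(T,x)$.

Finally, $\nu$ does not depend on $x$, while
$c_A(x/2)=c_A(x)\exp(3|x|^2/(8\sigma))$ by (\ref{c}). So (\ref{expmom}) is
just (\ref{mass}) at the point $x/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
By Kolmogorov's extension theorem and continuity criterion, it suffices to
check (\ref{moment}) for the consistent family (\ref{fdd}). Let $x\neq0$.
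By (\ref{z}), $z_\gamma(T,x)=\zeta(|x|)$, where
\[
\zeta(\rho)=\rho+e^{-\gamma\rho}\int_\rho^\infty
e^{\gamma \ell}\,\rP(\sqrt T|N|>\ell)d\ell .
\]
Since $0\leq\zeta(\rho)-\rho\leq\zeta(\rho)$, we have
\[
\zeta'(\rho)=1-\rP(\sqrt T|N|>\rho)-\gamma(\zeta(\rho)-\rho)
\geq-\gamma_+\zeta(\rho).
\]
Hence the right side of (\ref{expmom}), which equals
$2\zeta(|x|/2)/\zeta(|x|)$, is at most $2e^{\gamma_+|x|/2}$. As
$v^2\leq15e^{3v/8}$ for $v\geq0$, it follows that
$\rE(|x|^4/\sigma^2)\leq30e^{\gamma_+|x|/2}$.

Apply Lemma~\ref{mix} to a partition containing $s$ and $t$, and average
the bound of Lemma~\ref{gauss} over $A$. We get
\[
\rE^x_{\gamma,T}|\omega(t)-\omega(s)|^4
\leq8\,(15+30e^{\gamma_+|x|/2})(t-s)^2,
\]
which implies (\ref{moment}). The case $x=0$ follows by Fatou's lemma,
because the densities (\ref{fdd}) are continuous in $x$.
\end{proof}

\end{document}
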